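\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ep}{\epsilon}

\title{The number of optimal stopping boundaries for a Brownian bridge with an unknown pinning point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian bridge whose pinning point has an arbitrary prior $\mu$ is to be stopped so that its expected value is maximal. We show that the largest number of stopping boundaries present at any one time equals the number of turning points of the measure $e^{x^2/2}\mu(\mathrm dx)$, whether this is finite or infinite. In particular, the solution is given by a single upper boundary if and only if this measure is unimodal or monotone. In the unimodal case, the boundary is infinitely differentiable and is characterised by an integral equation. The results are applied to discrete, uniform and Gaussian mixture priors.
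\end{abstract}

\section{Introduction}

The Brownian bridge is the simplest model of a price that is drawn towards a fixed value at a known date. Shepp \cite{Sh} showed that its expected value is maximised by stopping at a square-root boundary; see also \cite{EW}. If the pinning point is only known to have a prior distribution $\mu$, then the observer learns about it from the path, and the solution can be more complicated. Besides levels at which profit is taken, there may be levels at which losses are cut.

This Bayesian problem was studied by Ekstr\"om and Vaicenavicius \cite{EV} and, mainly numerically, by Leung, Li and Li \cite{LLL}. The main structural result of \cite{EV}, Theorem~3.2 there, gives a single boundary when the drift of the bridge is monotone in space. Let the bridge start at the origin and pin at time $1$, and set
\[
\rho(\mathrm dx):=\sqrt{2\pi}\,e^{x^2/2}\mu(\mathrm dx).
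\]
The condition of \cite{EV} then amounts to log-concavity of $\rho$ for an upper boundary, and to log-convexity for a lower one. It is also shown in \cite{EV} that a two-point prior produces a disconnected stopping region, and similar behaviour is predicted for other priors with disconnected support. More recently, Azze and D'Auria \cite{AD} extended the model to Gauss--Markov bridges and identified strongly log-concave priors that give a single boundary. Both \cite{EV} and \cite{AD} assume a bound on the posterior variance. We know of no earlier necessary and sufficient condition for a single boundary, and of no upper bound on the number of boundaries when there are several.

In the present article, we determine the number of boundaries for every prior. Let $N(t)$ be the number of boundaries at time $t$, and let $\nu$ be the number of times that $\rho$ turns between increasing and decreasing. Our main result, Theorem~\ref{T:main}, is the identity
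\[
\sup_{0<t<1}N(t)=\limsup_{t\nearrow1}N(t)=\nu .
\]
It gives a necessary and sufficient condition for a single boundary, in which unimodality replaces log-concavity (Theorem~\ref{T:single}). We also prove smooth fit for every prior. If $\nu<\infty$, then close to the pinning time there are exactly $\nu$ boundaries, all of class $C^\infty$. If $\nu=1$, this holds at all times, and the boundary is the unique solution of an integral equation. We do not prove smoothness at all times when $\nu\ge2$, and we do not treat the more general processes of \cite{AD}.

The key observation is that a small multiple of the drift, added to the gain from waiting, gives a function that is positive at continuation points, negative at stopping points, and obeys a Sturm-type principle. We use the known martingale property of the drift \cite{Fo}, a probabilistic form of the nodal domain argument of Matano \cite{Ma} (see also \cite{An}), and the variation diminishing property of the Gaussian kernel \cite{Ka}. The matching lower bound needs separate arguments for finite and infinite $\nu$. In the regularity proof, the comparison of time and space derivatives follows an idea of De Angelis and Stabile \cite{DS}.

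\section{The model and preliminary results}

Let $X$ have distribution $\mu$, and let $Z$ be a Brownian bridge from $0$ at time $0$ to $X$ at time $1$. The problem is
\begin{equation}\label{E:V}
V=\sup_{0\le\tau\le1}\E[Z_\tau],
\end{equation}
where $\tau$ ranges over the stopping times of $Z$. Monotonicity is always meant in the weak sense, and $c,C$ denote positive constants that may change from line to line. The \emph{number of sign changes} of a function is the supremum of all $k$ for which it takes non-zero values of alternating signs at some points $z_0<\dots<z_k$.

\subsection{Markovian embedding}

Let $p_r(y)=(2\pi r)^{-1/2}e^{-y^2/(2r)}$ and
\[
H(t,z):=\int p_{1-t}(z-x)\,\rho(\mathrm dx),\qquad (t,z)\in(0,1)\times\R .
\]
This function is positive and smooth, and $\A H=0$, where $\A:=\partial_t+\frac12\partial_z^2$. The process $Z$ is the Doob transform of Brownian motion by $H$ (see \cite{EV,AD}). That is, given $Z_t=z$, its law on $[t,s]$, $s<1$, has density $H(s,B_s)/H(t,z)$ with respect to that of a Brownian motion $B$ with $B_t=z$, and its drift is $\partial_zH/H$. Define
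\[
v(t,z):=\sup_{t\le\tau\le1}\E[Z_\tau\,|\,Z_t=z],\qquad \C:=\{v(t,z)>z\},\qquad \D:=\{v(t,z)=z\}.
\]
The continuation region $\C$ and the stopping region $\D$ are subsets of $(0,1)\times\R$, with time sections $\C_t$ and $\D_t$. The \emph{number of boundaries} $N(t)$ is the number of sign changes of $\Ind_{\C_t}-\Ind_{\D_t}$. As in \cite{EV}, a stopping point is a \emph{stop-loss} if it is a limit of continuation points lying above it at the same time.

If $\mu$ is standard normal, then $Z$ is a Brownian motion, $\C=\emptyset$, and the results below are trivial. We exclude this case from now on.

\begin{remark}
No moment condition is needed for $t>0$. If $\mu$ has a finite mean, then $\inf\{t>0:(t,Z_t)\in\D\}\wedge1$ is optimal in \eqref{E:V}. To see this, restrict to $\tau\ge\ep$, use Proposition~\ref{P:basic}, and let $\ep\to0$ by dominated convergence. If $\mu$ has all exponential moments, as in \cite{EV}, then $H(0,\cdot)$ is finite, and the proofs of Theorems~\ref{T:main} and~\ref{T:single} also cover $t=0$.
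\end{remark}

\subsection{Reduction to Brownian motion}

Under $\PP_{t,z}$, let $B$ be a Brownian motion with $B_t=z$. For a signed measure $\eta$ with $\int e^{-x^2/2}|\eta|(\mathrm dx)<\infty$, put
\[
F^\eta(t,z):=\int p'_{1-t}(z-x)\,\eta(\mathrm dx),\qquad
U^\eta(t,z):=\sup_{t\le\tau\le1}\E_{t,z}\int_t^\tau F^\eta(s,B_s)\ud s .
\]
Then $F^\eta(s,B_s)$ is a martingale on $[t,1)$, and $F^\eta(t,\cdot)\to\eta'$ in the sense of distributions as $t\nearrow1$. The map $\eta\mapsto U^\eta$ is subadditive. If $\eta'\le0$, then $F^\eta\le0$ and $U^\eta=0$.

Write $r=1-t$. We have
$p_{s-t}(z-y)|p'_{1-s}(y-x)|=p_r(z-x)\,n(y)\,|y-x|/(1-s)$,
where $n$ is a normal density with mean $x+(1-s)(z-x)/r$ and variance at most $1-s$. Hence
\begin{equation}\label{E:est}
\E_{t,z}|F^\eta(s,B_s)|\le\int p_r(z-x)\Big(\frac{|z-x|}{r}+\frac1{\sqrt{1-s}}\Big)|\eta|(\mathrm dx),
\end{equation}
and consequently
\begin{equation}\label{E:A}
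\max\{U^\eta,\,r|F^\eta|\}\le A^\eta(t,z):=\int p_r(z-x)\big(|z-x|+2\sqrt r\big)|\eta|(\mathrm dx).
\end{equation}
We omit the superscript when $\eta=\rho$. Since $F=\partial_zH$, writing $\E[Z_\tau]-z$ as the expected integral of the drift and changing measure gives
\[
U=(v-z)H,\qquad \C=\{U>0\},\qquad \D=\{U=0\}.
\]
We set $U(1,\cdot)=0$, and denote by $\tau_\D$ the first time that $(s,B_s)$ is in $\D$, or $1$ if there is no such time.

\begin{proposition}\label{P:basic}
\begin{enumerate}[(i)]
\item $U$ is continuous on $(0,1)\times\R$. The process $U(s,B_s)+\int_t^sF(u,B_u)\ud u$ is a supermartingale, and it is a martingale until $\tau_\D$, which is optimal. Moreover, $\E_{t,z}U(s,B_s)\to0$ as $s\nearrow1$.
\item The weak derivatives $\partial_tU$ and $\partial_z^2U$ are in $L^p_{\rm loc}$ for every $p<\infty$, and
\begin{equation}\label{E:pde}
\A U=-F\Ind_\C\quad\text{a.e.}
\end{equation}
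In particular, $\partial_zv$ is continuous, so smooth fit holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix a Brownian motion $B$ started at the origin, and let $\Phi_{t,z}(u)=F(t+u,z+B_u)\Ind_{\{t+u<1\}}$. For continuity, it suffices that $(t,z)\mapsto\Phi_{t,z}$ is continuous in $L^1(\PP\otimes\mathrm du)$. It is continuous almost everywhere, and it is dominated by the analogous function formed with $|p'|$ in place of $p'$. The integral of the latter is continuous in $(t,z)$ by the computation leading to \eqref{E:est}, so the generalised dominated convergence theorem applies. The gain process is continuous and has an integrable supremum, so the martingale assertions are standard \cite[Section 2]{PS}. Finally, $\E_{t,z}U(s,B_s)\le\E_{t,z}\int_s^1|F|\ud u\to0$.

(ii) By (i), for $t<s<1$,
\begin{equation}\label{E:dpp}
\E_{t,z}\Big[\int_t^sF\ud u+U(s,B_s)\Big]\le U(t,z)\le\E_{t,z}\Big[\int_t^sF^+\ud u+U(s,B_s)\Big].
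\end{equation}
Hence $-F^+\le\A U\le-F$ as distributions, and interior $L^p$ estimates for the heat operator give the regularity. In $\C$, the martingale property gives $\A U=-F$. On $\{U=0\}$, both weak derivatives vanish almost everywhere.
\end{proof}

\begin{lemma}[Tests for continuation and stopping]\label{L:tests}
\begin{enumerate}[(i)]
\item If $F(t,z)\ge0$, then $(t,z)\in\C$.
\item Let $\kappa>0$ and $t+\ell^2<1$. If $F\le-\kappa$ and $U\le\kappa\ell^2/2$ on $[t,t+\ell^2]\times[z-\ell,z+\ell]$, then $(t,z)\in\D$.
\item If $\eta\ge0$ is carried by $(-\infty,x]$, then $U^\eta(t,z)=0$ for $z\ge x+\sqrt{1-t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $s\in(t,1)$. Stopping at $s$ if $F(s,B_s)\le0$, and at $1$ otherwise, gives
\begin{equation}\label{E:twostep}
U(t,z)\ge(s-t)F(t,z)+(1-s)\E_{t,z}F^+(s,B_s).
\end{equation}
Since $\mu$ is not standard normal, uniqueness of Laplace transforms shows that $F(s,\cdot)\not\equiv0$. As $F(s,B_s)$ has mean $F(t,z)\ge0$, the last term is positive.

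(ii) This is the usual non-degeneracy argument for obstacle problems \cite{Ca}. Let $\Psi(s,y)=\frac\kappa2(s-t+(y-z)^2)$, and let $\sigma$ be the minimum of $\tau_\D$ and the exit time from the rectangle. Then $U\le\Psi$ at time $\sigma$, and $\A\Psi=\kappa$. Thus $U(t,z)\le\E_{t,z}[\Psi(\sigma,B_\sigma)-\kappa(\sigma-t)]=0$.

(iii) For a known pinning point $y$, the stopping region is $\{z\ge y+\beta\sqrt{1-t}\}$ with $\beta=0.8399\ldots$, by \cite{Sh}. Now use $U^\eta\le\int U^{\delta_y}\eta(\mathrm dy)$; compare \cite[Proposition 3.1]{EV}.
\end{proof}

\subsection{The turning number}

We call $\rho$ increasing (decreasing) on an open interval if $\rho'\ge0$ ($\rho'\le0$) there as a distribution. It then has a monotone density on the interval.

A non-zero real polynomial $P$ is \emph{admissible} if $P\rho'\ge0$ as a distribution on $\R$. The \emph{turning number} $\nu$ is the least degree of an admissible polynomial, with $\nu=\infty$ if there is none. An admissible polynomial of degree $\nu$ is called \emph{minimal}. Its roots are real, since positive factors can be divided out.

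A function with at most $n$ sign changes has a non-negative product with some non-zero polynomial of degree at most $n$. Thus, if $\rho$ has a $C^1$ density $g$, then $\nu$ is simply the number of sign changes of $g'$. The next lemma describes the general case.

\begin{lemma}\label{L:adm}
A non-zero polynomial $P$ is admissible if and only if
\begin{enumerate}[(a)]
\item $\rho$ is increasing on the intervals where $P>0$ and decreasing on those where $P<0$, and
\item $P'(x)\le0$ at every atom $x$ of $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) says that $P\rho'\ge0$ away from the roots of $P$, and it forces every atom to be a root. At a root $x$, let $\chi_\ep=\chi((\cdot-x)/\ep)$, where $0\le\chi\le1$ is a test function equal to $1$ near $0$. For any test function $\phi$, the derivative $(P\phi\chi_\ep)'$ is bounded uniformly in $\ep$. Hence
$\langle P\rho',\phi\chi_\ep\rangle\to-P'(x)\phi(x)\rho(\{x\})$ as $\ep\to0$.
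Both implications follow on writing $\phi=\phi\chi_\ep+\phi(1-\chi_\ep)$ at each root.
\end{proof}

We call $\rho$ \emph{unimodal} if $x_0-x$ is admissible for some $x_0$. This means that $\rho$ increases to the left of $x_0$ and decreases to the right, possibly with an atom at $x_0$. We call $\rho$ \emph{U-shaped} if some $x-x_0$ is admissible, which means that it has a density that first decreases and then increases.

\section{Structure of the stopping region}

Our main tool is the family of functions
\[
G_a(t,z):=U(t,z)+(t-a)F(t,z),\qquad a\in\R .
\]
The choice $a<t$ gives an upper bound for $N(t)$, and the choice $a=1$ gives a lower bound.

\subsection{An upper bound for the number of boundaries}

We first record the variation diminishing property in the form that we need.

\begin{lemma}\label{L:vd}
Let $\nu<\infty$, let $P$ be minimal, and let $0<s<1$. Then $F(s,\cdot)$ has at most $\nu$ sign changes. If it has alternating signs at $y_0<\dots<y_\nu$, then $F(s,y_\nu)$ has the sign of $P(+\infty)$.
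\end{lemma}

\begin{proof}
Given $y_0<\dots<y_\nu$, choose $(c_i)\ne0$ such that $\psi(x)=\sum_ic_ip_{1-s}(y_i-x)$ vanishes at the $\nu$ roots of $P$, with multiplicity. By Descartes' rule for exponential sums \cite[Part V, Problem 77]{PSz}, the number of real zeros of $\psi$, with multiplicity, is at most the number of sign changes of $(c_i)$. So the $c_i$ alternate strictly, and $\psi/P$ is smooth and has no zeros. Normalise so that $\psi/P>0$. Then $c_\nu$ has the sign of $P(+\infty)$. Testing $P\rho'\ge0$ against cut-offs of $\psi/P$ gives
\[
\sum_ic_iF(s,y_i)=-\int\psi'\ud\rho\ge0 .
\]
This excludes the alternating pattern of length $\nu+1$ that ends with the sign opposite to $P(+\infty)$. Every alternating pattern of length $\nu+2$ contains that pattern.
\end{proof}

\begin{proposition}[Propagation of signs]\label{P:sturm}
Let $a<t$, and suppose that $G_a(t,\cdot)$ has alternating signs at $z_0<\dots<z_k$. Then, for every $s$ close enough to $1$, the function $F(s,\cdot)$ has the same signs at some points $y_0<\dots<y_k$. Consequently, $G_a(t,\cdot)$ has at most $\nu$ sign changes, and $N(t)\le\nu$.
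\end{proposition}

\begin{proof}
The process $(s-a)F(s,B_s)-\int_t^sF(u,B_u)\ud u$ is a martingale. Hence $G_a(s,B_s)$ is a continuous supermartingale on $[t,1)$, and a martingale until $\tau_\D$. By Lemma~\ref{L:tests}(i), $G_a=(s-a)F<0$ at every stopping point with time coordinate $s\ge t$.

Start $B$ from $(t,z_i)$, and let $\sigma$ be the first zero of $G_a(s,B_s)$, or $1$ if there is none. If $G_a(t,z_i)<0$, then optional sampling gives
\[
0>G_a(t,z_i)\ge\E_{t,z_i}[G_a(s,B_s);\sigma>s].
\]
So $\{\sigma>s\}$ has positive probability, and on this event $F(s,B_s)<0$ because $U\ge0$. If $G_a(t,z_i)>0$, then $\sigma\le\tau_\D$, and so
\[
0<G_a(t,z_i)=\E_{t,z_i}[G_a(s,B_s);\sigma>s]\le\E_{t,z_i}U(s,B_s)+(s-a)\E_{t,z_i}[F(s,B_s);\sigma>s].
\]
The first term on the right tends to zero as $s\nearrow1$. So for $s$ close to $1$, the event $\{\sigma>s,\ F(s,B_s)>0\}$ has positive probability.

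In both cases we obtain a continuous path on $[t,s]$, starting from $z_i$, along which $G_a$ keeps its sign and at whose endpoint $y_i$ the function $F$ has that sign. Neighbouring paths cannot meet, so $y_0<\dots<y_k$. Lemma~\ref{L:vd} now gives $k\le\nu$.

Finally, suppose that $z_0<\dots<z_k$ lie alternately in $\C_t$ and $\D_t$. If $t-a>0$ is small, then $G_a(t,z_i)$ is positive at the continuation points and negative at the stopping points. Hence $N(t)\le\nu$.
\end{proof}

\subsection{Stopping points near the pinning time}

Call $x\in\R$ \emph{persistent} if $\{1-\ep^2\}\times[x+2\ep,x+3\ep]\subseteq\D$ for all small $\ep>0$. In that case $(1-\ep^2,x+\frac52\ep)$ lies in $\D^\circ$, the interior of $\D$ in the plane, for all small $\ep$.

\begin{lemma}\label{L:pers}
\begin{enumerate}[(i)]
\item Every atom $x$ of $\rho$ is persistent, and $(1-\ep^2,x-\ep)\in\C$ for small $\ep$.
\item If $\nu<\infty$, then every open interval on which $\rho$ fails to be increasing contains a persistent point.
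\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\rho=\eta_1+\eta_2+\eta_3$, where $\eta_1\ge0$ is carried by $(-\infty,x]$ and $\eta_3'\le0$. Put
\[
m_1(\ep)=\eta_1([x-\ep,x]),\qquad m_2(\ep)=\int e^{-(y-x)^2/(4\ep^2)}|\eta_2|(\mathrm dy).
\]
We claim that $x$ is persistent if $m_1>0$ and $m_2=o(m_1)$ as $\ep\to0$. Indeed, for $\frac34\ep^2\le1-s\le\ep^2$ and $|y-x|\le4\ep$ we have $A^{\eta_2}(s,y)\le Cm_2$. If also $y\ge x+\frac32\ep$, then $U^{\eta_1}(s,y)=0$ by Lemma~\ref{L:tests}(iii), and $F^{\eta_1}(s,y)\le-cm_1/\ep^2$. At such points, subadditivity and \eqref{E:A} give
\[
U\le Cm_2,\qquad F\le-(cm_1-Cm_2)/\ep^2 .
\]
The claim follows from Lemma~\ref{L:tests}(ii) with $\ell=\ep/2$.

(i) Take $\eta_1=\rho(\{x\})\delta_x$ and $\eta_3=0$. Then $m_1$ is constant and $m_2\to0$. Moreover, $F(1-\ep^2,x-\ep)\ge(cm_1-Cm_2)/\ep^2>0$ for small $\ep$.

(ii) By (i), we may assume that the interval contains no atom. Finitely many points then divide it into pieces on which $\rho$ has a monotone, right-continuous density $g$.

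Suppose first that $g$ is decreasing and non-constant on one of the pieces. In that piece, choose $y_0<y_1$ and $c>0$ with $g(y_1)+cy_1<g(y_0)+cy_0$. Let $x$ minimise the lower semicontinuous function $g(y)+cy$ on $[y_0,y_1]$. Then $x>y_0$, and $g(x-\ep)-g(x)\ge c\ep$ for small $\ep$. For a small $d>0$, let $\eta_1$ have density $(g-g(x))\Ind_{(x-d,x)}$, and let $\eta_3$ have density $g(x)\Ind_{(-\infty,x]}+g\Ind_{(x,x+d)}$. Then $m_1\ge c\ep^2/2$. As $\eta_2$ vanishes near $x$, the quantity $m_2$ is exponentially small.

Otherwise $g$ is increasing on every piece, so some dividing point $x$ has $g(x+)<g(x-)\le\infty$. Let $\eta_3$ have the constant density $g(x+)$, and let $\eta_1$ have density $(g-g(x+))\Ind_{(x-d,x)}$ for a small $d$. Then $m_1\ge c\ep$ and $m_2=o(\ep)$.
\end{proof}

\begin{lemma}\label{L:limit}
Let $\nu<\infty$ and $t_k\nearrow1$. Suppose that polynomials $P_k$ of bounded degree converge to $Q\ne0$, and that $P_k\ge0$ on $\C_{t_k}$ and $P_k\le0$ on $(\D^\circ)_{t_k}$. Then $Q$ is admissible.
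\end{lemma}

\begin{proof}
We check the conditions of Lemma~\ref{L:adm}. For large $k$, a compact interval on which $Q<0$ contains no point of $\C_{t_k}$. So $F(t_k,\cdot)<0$ on it, and $\rho$ is decreasing in its interior. A compact interval on which $Q>0$ contains no point of $(\D^\circ)_{t_k}$ for large $k$. So $\rho$ is increasing in its interior, by Lemma~\ref{L:pers}(ii). At an atom $x$, Lemma~\ref{L:pers}(i) gives $P_k(x-\ep_k)\ge0\ge P_k(x+\frac52\ep_k)$, where $\ep_k^2=1-t_k$. The mean value theorem then yields $Q'(x)\le0$.
\end{proof}

For a rough prior, stopping intervals can disappear and reappear (see Example~\ref{X:osc}). The next estimate shows that, for any prior, they are present at least half of the time on a logarithmic scale.

\begin{proposition}[Frequency of stopping points]\label{P:half}
Let $J$ be a compact interval in whose interior $\rho$ fails to be increasing, and let $T_J=\{t:\D_t\cap J\ne\emptyset\}$. Then, for $\frac12\le t<1$,
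\[
\int_{1/2}^t\frac{\Ind_{T_J}(s)}{1-s}\ud s\ge\frac12\log\frac1{1-t}-C .
\]
\end{proposition}

\begin{proof}
Consider $G_1=U-(1-t)F$. The choices $\tau=1$ and $\tau=t$ show that $G_1\ge0$ and $G_1\ge-(1-t)F$, and the second inequality is an equality on $\D$. Hence \eqref{E:pde} gives the linear equation
\[
\A G_1=F\Ind_\D=-\frac{\Ind_\D}{1-t}\,G_1 .
\]
By \eqref{E:A}, we have $\int_JG_1(t,z)\ud z\le2\int_JA(t,z)\ud z\le C\sqrt{1-t}$ for $t\ge\frac12$.

Choose a test function $\phi\ge0$, supported in $J$, with $\langle\rho',\phi\rangle<0$. Put $\Gamma(t)=\int G_1(t,z)\phi(z)\ud z$. For $t$ close to $1$,
\[
c(1-t)\le\Gamma(t)\le C\sqrt{1-t}.
\]
Moreover, for almost every such $t$,
\[
-\Gamma'(t)=\frac1{1-t}\int\Ind_\D G_1\phi\ud z+\frac12\int G_1\phi''\ud z\le\frac{\Ind_{T_J}(t)}{1-t}\Gamma(t)+C\sqrt{1-t}.
\]
The lower bound on $\Gamma$ gives
\[
-(\log\Gamma)'(t)\le\frac{\Ind_{T_J}(t)}{1-t}+\frac C{\sqrt{1-t}} .
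\]
The last term is integrable. Integrating and using the upper bound on $\Gamma$ completes the proof.
\end{proof}

\subsection{The exact number of boundaries}

When $\nu<\infty$, call a time $t$ \emph{saturated} if there are $z_0<\dots<z_\nu$ such that the points $(t,z_i)$ lie alternately in $\C$ and $\D^\circ$. The saturated times form an open set, on which $N(t)=\nu$.

\begin{theorem}[Number of stopping boundaries]\label{T:main}
For every prior $\mu$,
\begin{equation}\label{E:main}
\sup_{0<t<1}N(t)=\limsup_{t\nearrow1}N(t)=\nu .
\end{equation}
If $1\le\nu<\infty$ and $P$ is minimal, then the following also hold.
\begin{enumerate}[(i)]
\item All times close enough to $1$ are saturated.
\item For all large $|z|$, locally uniformly in $t$, we have $(t,z)\in\C$ if $P(z)>0$ and $(t,z)\in\D$ if $P(z)<0$. In particular, $N(t)$ has the same parity as $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
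We know from Proposition~\ref{P:sturm} that $N(t)\le\nu$. So it remains to prove (i) and (ii), and to treat $\nu=\infty$.

(i) Suppose that the times $t_k\nearrow1$ are not saturated. Then $\Ind_\C-\Ind_{\D^\circ}$ has fewer than $\nu$ sign changes at time $t_k$. So there are polynomials $P_k$ of degree less than $\nu$ and of norm one, with $P_k\ge0$ on $\C_{t_k}$ and $P_k\le0$ on $(\D^\circ)_{t_k}$. By Lemma~\ref{L:limit}, any subsequential limit is admissible. This contradicts the definition of $\nu$.

(ii) We treat $z\to+\infty$; the other end is symmetric. Let $\pm$ be the sign of $P(+\infty)$. By (i) and Proposition~\ref{P:sturm}, we can choose $t_1>t$ so close to $1$ that both $F(t_1,\cdot)$ and $\Ind_{\C_{t_1}}-\Ind_{\D_{t_1}}$ have exactly $\nu$ sign changes. By Lemma~\ref{L:vd} and Proposition~\ref{P:sturm}, both patterns end with the sign $\pm$. Hence there are $x$ and $d>0$ such that $\pm F(t_1,\cdot)\ge0$ on $[x,\infty)$ and $\pm F(t_1,\cdot)\ge c$ on $[x+d,x+2d]$. In the case of the minus sign, we may also arrange that $U(t_1,\cdot)=0$ on $[x,\infty)$.

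For $s$ near $t$ and $y\ge x$, the inequality $(y-x')^2\ge(y-x)^2+(x-x')^2$, valid for $x'\le x$, gives
\[
\E_{s,y}\big[(|F|+U)(t_1,B_{t_1});B_{t_1}\le x\big]\le C\exp\Big(-\frac{(y-x)^2}{2(t_1-s)}\Big).
\]
Since $F(s,y)=\E_{s,y}F(t_1,B_{t_1})$, it follows for large $y$ that
\[
\pm F(s,y)\ge c\exp\Big(-\frac{(y-x-d)^2}{2(t_1-s)}\Big).
\]
For the plus sign, Lemma~\ref{L:tests}(i) finishes the proof. For the minus sign, \eqref{E:dpp} and the submartingale property of $F^+(s,B_s)$ give
\[
U(s,y)\le\E_{s,y}(F^++U)(t_1,B_{t_1})\le C\exp\Big(-\frac{(y-x)^2}{2(t_1-s)}\Big).
\]
On the rectangle of Lemma~\ref{L:tests}(ii) with $\ell=1/z$, both exponents vary by a bounded amount. Thus $\sup U/\inf(-F)\le Ce^{-dz/(t_1-t)}=o(\ell^2)$ there, and $(t,z)\in\D$ for large $z$. All constants are locally uniform in $t$.

Finally, let $\nu=\infty$. Consider the family of compact intervals in whose interior $\rho$ is not monotone. We claim that it has arbitrarily many pairwise disjoint members. Otherwise, by the classical piercing property of compact intervals, some finite set $S$ meets all its members. Then $\rho$ is monotone on each component of $\R\setminus S$. By Lemma~\ref{L:adm}, a suitable polynomial with a double or triple root at each point of $S$ is admissible, which is a contradiction.

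So let $J_1,\dots,J_k$ be disjoint members. Since $F(t,\cdot)\to\rho'$, each $J_i$ contains a point with $F(t,\cdot)>0$, and hence a continuation point, for all $t$ close to $1$. For such $t$ we have $N(t)\ge\sum_i\Ind_{T_{J_i}}(t)$. Summing the estimates of Proposition~\ref{P:half} gives $\limsup_{t\nearrow1}N(t)\ge k/2$, and $k$ is arbitrary.
\end{proof}

\subsection{A necessary and sufficient condition for a single boundary}

\begin{theorem}[Single stopping boundary]\label{T:single}
\begin{enumerate}[(i)]
\item There is a function $b:(0,1)\to[-\infty,\infty]$ with $\C=\{z<b(t)\}$ if and only if $\rho$ is monotone or unimodal.
\item There is a function $b:(0,1)\to[-\infty,\infty]$ with $\C=\{z>b(t)\}$ if and only if $\rho$ is monotone or U-shaped.
\end{enumerate}
In both cases, $b$ is finite at all times unless $\rho$ is monotone.
\end{theorem}

\begin{proof}
If $\rho$ is increasing, then $F\ge0$ and $\D=\emptyset$. If it is decreasing, then $F\le0$ and $\C=\emptyset$. So assume that $\nu\ge1$. By \eqref{E:main}, we have $N(t)\le1$ for all $t$ exactly when $\nu=1$. In that case, Theorem~\ref{T:main}(ii) shows that $\C_t$ and $\D_t$ are complementary half-lines, with $\C_t$ on the side where the minimal polynomial is positive.
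\end{proof}

\section{Regularity of the boundaries}

We use the maximum principles and the $L^p$ and Schauder estimates for linear parabolic equations, as found in \cite{Li}.

\begin{theorem}[Smoothness]\label{T:smooth}
Let $1\le\nu<\infty$. The boundaries $b_1(t)<\dots<b_\nu(t)$ are $C^\infty$ on the set of saturated times. This set contains an interval $(t_0,1)$, and it equals $(0,1)$ if $\nu=1$. If all minimal polynomials have the same roots $x_1\le\dots\le x_\nu$, then $b_i(t)\to x_i$ as $t\nearrow1$.
\end{theorem}

\begin{proof}
The statements about saturated times follow from Theorem~\ref{T:main}. By Lemma~\ref{L:limit}, every limit as $t\nearrow1$ of the suitably signed and normalised polynomials $\prod_i(z-b_i(t))$ is admissible, and hence minimal. This gives the last assertion. We prove smoothness in four steps.

\emph{Step 1: $U$ is locally Lipschitz.} Let $D(t,z)=U(t+\ep,z)-U(t,z)$. Where $D>0$, we have $(t+\ep,z)\in\C$. Since $F\Ind_\C\ge F$, equation \eqref{E:pde} gives $\A D\ge F(t,z)-F(t+\ep,z)$ there. So $\A D^+\ge-C|\ep|$ weakly, on compact sets. The local maximum principle bounds $D^+$ by $C(\|D\|_{L^2}+|\ep|)\le C|\ep|$, where the norm is taken over a slightly larger compact set. This holds for both signs of $\ep$, and $\partial_zU$ is continuous.

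\emph{Step 2: a monotone quotient.} Let $t_*$ be saturated, with corresponding points $z_0<\dots<z_\nu$. These keep their types on a compact neighbourhood $I=[t_1,t_2]$ of $t_*$. Since $N(t)\le\nu$, there is exactly one boundary $b(t)$ in $(z_{i-1},z_i)$. By symmetry, assume that $z_{i-1}$ is the continuation point. There is $\lambda_0>0$ such that $U+\lambda F$ has alternating signs at the $z_j$ for all $t\in I$ and $0<\lambda<\lambda_0$.

Put $K=-F$ and $R=U/K$. Choose $\alpha<b(t_*)$ close to $b(t_*)$, and shrink $I$, so that $K>0$ and $R<\lambda_0$ on $Q=I\times[\alpha,z_i]$, and $U>0$ on $I\times\{\alpha\}$. Then $R$ is decreasing in $z$ on $Q$. Indeed, if $y<y'$ and $R(t,y)<\lambda<R(t,y')$, then $G_{t-\lambda}(t,\cdot)=U+\lambda F$ would have at least $\nu+2$ sign changes, contrary to Proposition~\ref{P:sturm}.

With $\theta=\partial_zK/K$, define
\[
w:=-K\partial_zR=\theta U-\partial_zU\ge0 .
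\]
This function is continuous on $Q$ and vanishes on $\D$. In $\C$ we have $\A U=K$ and $\A\theta=-\theta\,\partial_z\theta$, which give $\A w+(\partial_z\theta)w=0$. If $w$ vanished at a point of $\C$ in the interior of $Q$, then the strong maximum principle would make $R(t,\cdot)$ constant on $[\alpha,b(t)]$. That is impossible. After increasing $\alpha$ slightly and shrinking $I$, we therefore have $w\ge c$ on $I\times\{\alpha\}$.

\emph{Step 3: $b$ is Lipschitz.} Fix $d>0$ with $t_*<t_2-d$. Start $B$ from $(t,z)\in Q\cap\C$ with $t\le t_2-d$. Let $\sigma_\alpha$ be the hitting time of $\alpha$, let $\sigma=\sigma_\alpha\wedge t_2$ and $\varsigma=\sigma\wedge\tau_\D$, and put
\[
\pi=\PP_{t,z}(\sigma<\tau_\D),\qquad \omega=\PP_{t,z}(\sigma_\alpha\le t_2,\ \sigma_\alpha<\tau_\D).
\]
The Feynman--Kac formula gives $w(t,z)\ge c\omega$.

The identity $U(t,z)=\E_{t,z}[U(\varsigma,B_\varsigma)-\int_t^\varsigma K\ud s]$ shows that $U(t,z)$ and $\E_{t,z}[\varsigma-t]$ are both at most $C\pi$. Subtract this identity from the supermartingale inequality
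\[
U(t+\ep,z)\ge\E_{t,z}\Big[U(\varsigma+\ep,B_\varsigma)-\int_t^\varsigma K(s+\ep,B_s)\ud s\Big].
\]
On $\{\tau_\D\le\sigma\}$, the difference of the terminal terms is non-negative. Elsewhere it is at least $-C|\ep|$, by Step 1. Thus $U(t+\ep,z)-U(t,z)\ge-C|\ep|\pi$ for both signs of $\ep$, and so $|\partial_tU(t,z)|\le C\pi$.

To compare $\pi$ with $\omega$, let $E=\{t_2<\sigma_\alpha\wedge\tau_\D\}$ and $k=(z_i-\alpha)/d$. On $E$, the path $B_s-k(s-t)$ lies below $B$. It therefore reaches $\alpha$ by time $t_2$ without first meeting $\D$. Also, $|B_{t_2}-z|\le z_i-\alpha$ on $E$. The Cameron--Martin formula gives
\[
\omega\ge\E_{t,z}\big[e^{k(B_{t_2}-z)-k^2(t_2-t)/2};E\big]\ge c\,\PP_{t,z}(E).
\]
Hence $\pi=\omega+\PP_{t,z}(E)\le C\omega$, and altogether
\begin{equation}\label{E:cone}
U+|\partial_tU|\le Cw .
\end{equation}
It follows that $|\partial_tR|\le-C\partial_zR$ almost everywhere in $Q\cap\{t\le t_2-d\}$. So $R$ stays zero along the rays $z=b(t')+C|t-t'|$ within this set, and $b$ is Lipschitz near $t_*$.

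\emph{Step 4: higher regularity.} We use the classical bootstrap for the Stefan problem; compare \cite{Sc}. By \eqref{E:cone}, the function $q(t,y)=\partial_tU(t,b(t)+y)$, $y<0$, extends continuously by zero to $y=0$. It solves
\[
\partial_tq+\tfrac12\partial_y^2q-b'(t)\partial_yq=\partial_tK(t,b(t)+y).
\]
Since $b'$ is bounded, boundary $L^p$ regularity makes $\partial_yq$ H\"older continuous up to $y=0$. Also, $\partial_z^2U=2(K-\partial_tU)$ is continuous up to the boundary from within $\C$. Differentiating $\partial_zU(t,b(t))=0$ now gives
\[
b'(t)=-\frac{\partial_yq(t,0)}{2K(t,b(t))},
\]
so $b'$ is H\"older continuous. If $b'\in C^{\gamma/2}$ for a non-integer $\gamma>0$, then boundary Schauder estimates give $\partial_yq(\cdot,0)\in C^{(\gamma+1)/2}$, and hence $b'\in C^{(\gamma+1)/2}$. Iterating proves that $b\in C^\infty$.
\end{proof}

The next result extends the integral equation given for normal priors in \cite[Proposition 5.1]{EV}. The U-shaped case is its mirror image.

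\begin{proposition}[Integral equation]\label{P:int}
Let $\rho$ be unimodal and not monotone. Then $b$ is the unique continuous function $(0,1)\to\R$ such that $F(t,z)\le0$ for $z\ge b(t)$ and
\begin{equation}\label{E:int}
\int_t^1\int_{-\infty}^{b(s)}p_{s-t}(b(t)-y)F(s,y)\ud y\ud s=0,\qquad 0<t<1 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:pde} and the It\^o--Krylov formula \cite{Kr}, the process $U(s,B_s)+\int_t^sF\Ind_\C\ud u$ is a local martingale. It is dominated by a multiple of the uniformly integrable martingale generated by $\int_t^1|F|\ud u$. Hence $U(t,z)=\E_{t,z}\int_t^1F\Ind_\C\ud s$, and setting $z=b(t)$ gives \eqref{E:int}. The sign condition is Lemma~\ref{L:tests}(i).

For uniqueness we follow Peskir \cite{Pe}. Let $\tilde b$ be another solution, and put $\tilde U(t,z)=\E_{t,z}\int_t^1F\Ind_{\{B_s<\tilde b(s)\}}\ud s$, which vanishes on the graph of $\tilde b$. The strong Markov property at the hitting time of this graph shows that $\tilde U=0$ above it and that $\tilde U\le U$ everywhere.

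Start above both $b$ and $\tilde b$, and let $\sigma$ be the hitting time of $b$, capped at $1$. Then
\[
0=\E_{t,z}\Big[\tilde U(\sigma,B_\sigma)+\int_t^\sigma F\Ind_{\{B_s<\tilde b(s)\}}\ud s\Big].
\]
Here $\tilde U(\sigma,B_\sigma)\le0$, and $F<0$ before $\sigma$. So $B$ spends no time below $\tilde b$ before $\sigma$, and continuity gives $\tilde b\le b$. If $\tilde b(t)<z<b(t)$, then $\tilde U$ vanishes both at $(t,z)$ and at time $\tau_\D$. Therefore
\[
0<U(t,z)-\tilde U(t,z)=\E_{t,z}\int_t^{\tau_\D}F\Ind_{\{B_s\ge\tilde b(s)\}}\ud s\le0,
\]
which is a contradiction.
\end{proof}

\section{Concrete cases: discrete, uniform and Gaussian mixture priors}

\subsection{Priors with disconnected support}

\begin{example}[Finitely many atoms]
Let $\mu$ consist of $n$ atoms. A polynomial with negative leading coefficient, a simple root at each atom and one root between consecutive atoms is admissible. Together with Lemma~\ref{L:pers}(i), this gives $\nu=2n-1$. Thus $N(t)\in\{1,3,\dots,2n-1\}$ at all times, and near the pinning time there are exactly $2n-1$ smooth boundaries. In particular, the two-point prior of \cite[Section 4]{EV} never has more than one stop-loss level.
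\end{example}

The following confirms the prediction in \cite{EV} that a gap in the support always produces stop-loss points and a terminal discontinuity.

\begin{proposition}[Gaps in the support]
Let $(x_-,x_+)$ be a bounded component of the complement of the support of $\mu$, with midpoint $\bar x$. If $x_-<z<\bar x<z'<x_+$, then $(t,z)\in\D$ and $(t,z')\in\C$ for all $t$ close to $1$. Moreover, $v$ has no continuous extension to $(1,\bar x)$.
\end{proposition}

\begin{proof}
Let $\eta_1$ and $\eta_2$ be the restrictions of $\rho$ to $(-\infty,x_-]$ and $[x_+,\infty)$, and let $r=1-t\to0$. On the rectangle of Lemma~\ref{L:tests}(ii) at $(t,z)$ with $\ell=r$, we have
\[
U^{\eta_1}=0,\qquad -F^{\eta_1}\ge e^{-((z-x_-)^2+o(1))/(2r)},\qquad A^{\eta_2}\le e^{-((x_+-z)^2+o(1))/(2r)} .
\]
By \eqref{E:A}, the lemma applies. At $z'$, the same estimates with the roles of $\eta_1$ and $\eta_2$ exchanged give $F(t,z')>0$. Finally, $v(t,z)=z$, while $v(t,z')$ is at least the posterior mean of $X$, which tends to $x_+$.
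\end{proof}

\subsection{Priors with connected support}

\begin{example}[Uniform priors]
Let $\mu$ be uniform on $[x_-,x_+]$, so that $\rho$ has density proportional to $e^{x^2/2}\Ind_{[x_-,x_+]}$. Then $\nu=3$ if $x_-<0<x_+$, and $\nu=1$ otherwise. A stop-loss thus occurs exactly when the bridge starts in the interior of the support.
\end{example}

\begin{example}[Gaussian mixtures]
Any mixture of centred normal distributions with variances in $[0,1]$, including a point mass at the origin, gives a unimodal $\rho$ and hence a single upper boundary.

Now let $\mu=p\,\mathcal N(m+d,\gamma^2)+(1-p)\mathcal N(m-d,\gamma^2)$, where $d>0$ and $p,\gamma\in(0,1)$. Put
\[
\Lambda=\frac{d^2}{\gamma^2(1-\gamma^2)},\qquad \vartheta=\frac12\log\frac p{1-p}+\frac{md}{1-\gamma^2}.
\]
The derivative of the density of $\rho$ has the sign of $\Lambda\tanh y-y+\vartheta$, where $y=d(x-m)/\gamma^2+\frac12\log\frac p{1-p}$. So there is a single boundary if and only if
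\[
\Lambda\le1\qquad\text{or}\qquad|\vartheta|\ge\sqrt{\Lambda(\Lambda-1)}-\operatorname{arcosh}\sqrt\Lambda ,
\]
and otherwise $\nu=3$. The condition of \cite{EV} covers only $\Lambda\le1$. The symmetric mixture in \cite[Figure 5(b)]{EV} has $\Lambda=5/4$ and $\vartheta=0$, so it has exactly three boundaries near the pinning time.
\end{example}

The last example shows that the number of boundaries need not increase with time.

\begin{example}[Stopping points that vanish and return]\label{X:osc}
Let $\rho$ have density proportional to $3+\sin kx-\ep\Ind_{\{x>0\}}$, with $0<\ep<1$. Then $\nu=\infty$. Up to a constant factor, and with $r=1-t$,
\[
F(t,z)=ke^{-k^2r/2}\cos kz-\ep p_r(z).
\]
Apply the strategy in \eqref{E:twostep} to the first term, with $r=L/k^2$ and $1-s=1/k^2$. The second term costs at most $\ep rp_r(0)\le\ep\sqrt L/k$. With $\xi$ standard normal, we get
\[
kU(1-L/k^2,z)\ge e^{-1/2}\,\E\big(\cos(kz+\sqrt{L-1}\,\xi)\big)^+-Le^{-L/2}-\ep\sqrt L .
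\]
The expectation tends to $1/\pi$ as $L\to\infty$, uniformly in $kz$. Fix $L$ large and then $\ep$ small, so that the right-hand side is positive. Then $N(1-L/k^2)=0$ for all large $k$.

On the other hand, $U\le\int_0^\infty ke^{-k^2r/2}\ud r=2/k$, and $F\to-\ep p_r(z)$ uniformly near $(\frac12,0)$ as $k\to\infty$. By Lemma~\ref{L:tests}(ii), we have $(\frac12,0)\in\D$ for large $k$. Since $F(\frac12,\cdot)$ is positive at some points on both sides of the origin, $N(\frac12)\ge2$. Thus $N$ falls to zero at an intermediate time, although $\limsup_{t\nearrow1}N(t)=\infty$.
\end{example}

\end{document}
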